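\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\cO}{{\cal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\title{Projective normality of simple abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

Mathematics Classification Number: 14K05, 14C20, 14G17, 14H40.

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$ over an algebraically closed
field $k$. An ample line bundle $L$ on $A$ is projectively normal if the maps
$\rho_r:H^0(L)^{\otimes r}\to H^0(L^r)$ are onto for all $r\geq 2$.

Suppose first that $k=\mathbb C$ and that $A$ is simple. Iyer [Iy2] proved that
$L$ is projectively normal when $h^0(L)>2^gg!$. Jiang [J] obtained the bound
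$(4g)^g/g!$, which is smaller for $g\geq 10$. The conjecture of Ito and
Lozovanu (see [J]) gives the bound $(2g)^g/g!$, and Ito [I1] proved it for
threefolds, where it equals $36$. (Threefolds of type $(1,1,d)$ and Picard number
one were studied in [Iy1].) The proofs of Jiang and Ito depend on Nadel
vanishing, hence on characteristic zero. For a general complex pair $(A,L)$,
Ito [I2] showed that $h^0(L)>2^{2g-1}$ suffices. A line bundle of type
$(2,4,\dots,4)$ is never projectively normal (see [I2]), so $2^{2g-1}$ is the
best bound one could hope for on simple abelian varieties.

Our first result holds in every characteristic. Put
$c_g=\sum_{j=1}^g\lceil g/j\rceil\leq g(\log g+2)$.

\begin{thm}
Let $A$ be a simple abelian variety of dimension $g$ over any algebraically closed
field, and let $L$ be ample. If $h^0(L)>(2c_g)^g/g!$, in particular if
$$h^0(L)>\bigl(2e(\log g+2)\bigr)^g,$$
then $L$ is projectively normal. More generally, $L$ has property $(N_r)$ if
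$h^0(L)>((r+2)c_g)^g/g!$.
\end{thm}

The $g$-th root of this bound grows like $\log g$, whereas that of $2^gg!$ grows
linearly. The new bound is the smaller one at least for $g\geq 43$. Over $\mathbb C$ it is
weaker than Jiang's, so what is new in 1.1 is the case of positive characteristic.

Over $\mathbb C$ we decide whether $2^{2g-1}$ is the right bound. It is for
threefolds, where it lies below the Ito--Lozovanu bound, and it is not in general.

\begin{thm}
On a simple complex abelian threefold, every ample line bundle with $h^0(L)>32$
is projectively normal. This bound is optimal.
\end{thm}

\begin{thm}
For every $g\geq 4$ with $g\equiv 1\pmod 3$, there is a simple complex abelian
variety of dimension $g$ with an ample line bundle $L$ which is not projectively
normal and has
$$h^0(L)=2^{2g-1}(9/8)^{(g-1)/3}.$$
\end{thm}

Here is the plan of the proofs.

Projective normality follows once suitable line bundles separate torsion points.
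We produce the separating sections with the trace of Frobenius, as
Musta\c t\u a and Schwede [MS] do for adjoint bundles. The resulting criterion
(see 2.2) asks for $g$ sections which vanish to high order at the origin and
have it as an isolated common zero. These sections come from the following
estimate (see 3.1).

\begin{pro}
Let $A$ be simple and let $Z\ni 0$ be an irreducible subvariety of dimension
$j\geq 1$. For every $\tau<(L^g)^{1/g}/\lceil g/j\rceil$, some section of some
$L^n$ vanishes at $0$ to order more than $n\tau$ and does not vanish identically on $Z$.
\end{pro}

For 1.2 we reduce modulo a large prime. A failure of projective normality
forces the Newton--Okounkov body of $L$ to fill almost all of a simplex. Through
the theta group it also gives a large space of sections whose traces vanish at
the origin. A count of leading monomials shows that these two facts are
incompatible. The examples in 1.3 come from large finite subgroups lying on
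theta divisors of cyclic triple covers of $\mathbb P^1$.

\medskip
\noindent{\bf Notations:}
After a translation we always take $L$ symmetric, so that $[b]^*L\simeq L^{b^2}$.
Here $[b]$ is multiplication by $b$, with kernel $A[b]$.

$t_y$ is translation by $y$, $K(L)=\{y:t_y^*L\simeq L\}$, and $\equiv$ is numerical
equivalence. We have $(L^g)=g!\,h^0(L)$.

$\m_y$ is the maximal ideal at $y$ and $\ord_y$ is the order of vanishing. The
index is dropped when $y=0$.

In characteristic $p$, the letter $q$ denotes a power of $p$, and $\m_y^{[q]}$ is the ideal
generated by the $q$-th powers of the elements of $\m_y$.

\section{`Separation' of torsion points}

\begin{defn}
Let $b$ be invertible in $k$. A line bundle $M$ separates $A[b]$ if
$H^0(M)\to H^0(M|_{A[b]})$ is onto.
\end{defn}

Let $\beta(L)$ be the basepoint-freeness threshold of [JP]. We use two facts
about it, both valid in any characteristic.

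(i) If every $M\equiv L^{ab}$ separates $A[b]$, then $\beta(L)\leq a/b$. This is
immediate from the definition of $\beta$.

(ii) If $\beta(L)<1/(r+2)$, then $L$ has property $(N_r)$ ([C], 1.1). Property
$(N_0)$ is projective normality.

This section proves the following criterion.

\begin{pro}
Suppose $0$ is an isolated common zero of sections $s_i\in H^0(L^{n_i})$,
$1\leq i\leq g$. Then
$$\beta(L)\leq\sum_{i=1}^g\frac{n_i}{\ord s_i}.$$
\end{pro}

We first recall the trace map in characteristic $p$. Let $F$ be the absolute
$q$-th power Frobenius. An invariant volume form identifies the trace
$F_*\omega_A\to\omega_A$ with a map $T:F_*\cO_A\to\cO_A$, which commutes with
translations. For any line bundle $M$ it induces an additive map
$T:H^0(M^q)\to H^0(M)$ with $T(c^q\sigma)=cT(\sigma)$ for $c\in k$.
Locally $T$ generates ${\cal H}om(F_*\cO_A,\cO_A)$ over $F_*\cO_A$. Hence, for a germ
$f$ at $y$,
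\begin{equation}
f\in\m_y^{[q]}\iff T(hf)(y)=0\ \mbox{ for all germs }h.
\end{equation}

The proof below cuts down one dimension at a time, in the manner of
Angehrn and Siu [AS]; compare [CTX] in positive characteristic.

\medskip
\noindent{\bf Proof of 2.2:}
Put $\tau_i=(\ord s_i)/n_i$ and number the sections so that
$\tau_1\leq\dots\leq\tau_g$. Take $a/b>\sum 1/\tau_i$ with $b$ invertible in $k$,
and take $M\equiv L^{ab}$. By (i), it suffices to show that $M$ separates $A[b]$.

In characteristic zero, spread all the data out over a finitely generated
$\mathbb Z[1/b]$-algebra. The hypotheses persist on a general closed fibre. By
semicontinuity of $h^1({\cal I}_{A[b]}\otimes M)$, the conclusion on one such fibre
implies it for $A$. So we assume that $k$ has characteristic $p$.

Let $f_i\in\cO_{A,0}$ be a local equation of $s_i$. For $0\leq j\leq g$, the ring
$\cO_{A,0}/(f_{j+1},\dots,f_g)$ has dimension $j$. Its maximal ideal therefore has a
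reduction generated by $j$ elements. The $jq$-th power of this reduction lies in the ideal
generated by their $q$-th powers. So there is a constant $C$, independent of
$q$, with
\begin{equation}
\m^{jq+C}\subset\m^{[q]}+(f_{j+1},\dots,f_g)\qquad(0\leq j\leq g).
\end{equation}

Put $\Pi_g=1$. For $j=g,\dots,1$ put $\Pi_{j-1}=f_j^{a_j}\Pi_j$, where $a_j\geq 0$
is the largest integer for which this product is not in $\m^{[q]}$. Then
$f_i\Pi_j\in\m^{[q]}$ for $i>j$, and (2) gives
$\m^{jq+C}\Pi_j\subset\m^{[q]}$. Since $\Pi_0\notin\m^{[q]}$, we obtain
$$\m^C\Pi_0\subset\m^{[q]},\qquad
\sum_{i\leq j}a_in_i\tau_i\leq jq+C\quad(1\leq j\leq g).$$
The numbers $1/\tau_i$ are non-increasing, so summation by parts gives
$$n:=\sum_i a_in_i\leq q\sum_i\frac1{\tau_i}+\frac C{\tau_1}.$$

Let $s=\prod s_i^{a_i}\in H^0(L^n)$ and
$N=M^q\otimes[b]^*L^{-n}\equiv L^{qab-nb^2}$. The exponent $qab-nb^2$ tends to
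infinity with $q$. So for large $q$ we may prescribe the classes of a section
$h\in H^0(N)$ modulo $\m_\gamma^C$ at all $\gamma\in A[b]$ simultaneously.

As $[b]$ is \'etale, we have $[b]^*s\notin\m_\gamma^{[q]}$ and
$\m_\gamma^C\cdot[b]^*s\subset\m_\gamma^{[q]}$. By (1), the value at $\gamma$ of
$T(h\cdot[b]^*s)\in H^0(M)$ depends only on the class of $h$ modulo
$\m_\gamma^C$. It is zero for the zero class and nonzero for some class. Thus for
each point of $A[b]$ there is a section of $M$ which is nonzero there and
vanishes at the other points. $\Box$

\section{`Normality' of $L$ in any characteristic}

For an irreducible subvariety $Z\ni 0$ put
$$t(Z)=\sup\{(\ord s)/n:\ n\geq 1,\ s\in H^0(L^n),\ s|_Z\neq 0\}.$$
In this notation 1.4 reads as follows.

\begin{pro}
If $A$ is simple and $\dim Z=j\geq 1$, then
$t(Z)\geq(L^g)^{1/g}/\lceil g/j\rceil$.
\end{pro}

Two known facts go into the proof. The first is the differentiation technique of
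[EKL] and [N].

\begin{lemma}
Let $P\equiv L^n$. For every $r$, the sheaf of differential operators of order
at most $r$ from $P$ to $L^{n+2}$ is globally generated.
\end{lemma}
\pf This is the sheaf of homomorphisms from the $r$-th principal parts of $P$ to
$L^{n+2}$. Since $\Omega^1_A$ is trivial, it is an iterated extension of copies of
$L^{n+2}\otimes P^{-1}\equiv L^2$. That line bundle is globally generated and has
$H^1=0$, and the conjunction of these two properties passes to extensions. $\Box$

\medskip
The second fact is classical in characteristic zero (see [D2]). To our recollection, a
proof by perverse sheaves in any characteristic is due to Debarre and Moonen. We
include an argument and claim no novelty for it.

\begin{lemma}
Let $Y,Z\subset A$ be irreducible subvarieties and $W=Y+Z$. If
$\dim W<\dim Y+\dim Z$, then the stabilizer of $W$ has positive dimension. In
particular, $\dim W=\min(g,\dim Y+\dim Z)$ when $A$ is simple.
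\end{lemma}
\pf A general specialization preserves geometric irreducibility and the
dimensions of $Y$, $Z$, $W$ and the stabilizer. So for the first assertion we may take
$k=\overline{\mathbb F}_p$. We use two theorems of Weissauer [W] on perverse
$\overline{\mathbb Q}_\ell$-sheaves on $A$ defined over a finite field.

(a) Given finitely many of them, there is a rank one local system ${\cal E}$ on
$A$ such that their twists by ${\cal E}$ have cohomology only in degree $0$.

(b) A simple one with Euler characteristic zero is invariant under translation
by a nonzero abelian subvariety.

By the decomposition theorem [BBD], the direct image ${\cal C}$ of
$IC_Y\boxtimes IC_Z$ under addition is a sum of shifted simple perverse sheaves.
Its cohomology sheaf in degree $-\dim Y-\dim Z$ is nonzero at the general point of
$W$. Hence one summand is ${\cal K}[i]$, where ${\cal K}$ has support $W$ and
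$i=\dim Y+\dim Z-\dim W>0$.

Apply (a) to $IC_Y$, $IC_Z$ and ${\cal K}$. The pullback of ${\cal E}$ under
addition is ${\cal E}\boxtimes{\cal E}$, so by K\"unneth
${\cal C}\otimes{\cal E}$ has cohomology only in degree $0$. Since $i\neq 0$, it
follows that ${\cal K}\otimes{\cal E}$ has no cohomology at all. Thus ${\cal K}$ has
Euler characteristic zero, and (b) applies. $\Box$

\medskip
\noindent{\bf Proof of 3.1:}
Let $s\in H^0(L^n)$ be nonzero, let $y\in A$, and put
$r=\min_{z\in Z}\ord_{y+z}s$. The $r$-jet of $t_y^*s$ is nonzero at some point of
$Z$. By 3.2, some global operator $\partial$ of order at most $r$ sends $t_y^*s$ to
a section of $L^{n+2}$ which is nonzero at that point. Also
$\ord(\partial\,t_y^*s)\geq\ord_ys-r$. Therefore
$$\ord_{y+z}s\geq r\geq\ord_ys-(n+2)\,t(Z)\qquad(y\in A,\ z\in Z).$$
By 3.3, every point of $A$ is a sum of $\lceil g/j\rceil$ points of $Z$. Applying this
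to a point where $s$ does not vanish, we get
$$\ord s\leq\lceil g/j\rceil(n+2)\,t(Z).$$
A dimension count gives sections with $\ord s\geq n(L^g)^{1/g}-O(1)$. Now let
$n\to\infty$. $\Box$

\medskip
\noindent{\bf Proof of 1.1:}
Fix numbers $0<\tau_j<(L^g)^{1/g}/\lceil g/j\rceil$. For $j=g,\dots,1$ we construct
$s_j\in H^0(L^{n_j})$ with $\ord s_j>n_j\tau_j$, such that all components
through $0$ of $\{s_j=\dots=s_g=0\}$ have dimension $j-1$.

Suppose $s_{j+1},\dots,s_g$ have been found, and let $Z$ run over the components
through $0$ of their common zero locus. These have dimension $j$. For each $Z$,
3.1 gives a section, not vanishing identically on $Z$, whose order exceeds $\tau_j$ times its
degree. Raise these sections to a common degree $n_j$, and let $s_j$ be a general linear
combination of the powers. It vanishes at $0$ and on none of the $Z$, as required.

Apply 2.2 and let each $\tau_j$ tend to its upper bound. This gives
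$$\beta(L)\leq c_g/(L^g)^{1/g},$$
and the theorem follows from (ii). The simplified bound uses $g!\geq(g/e)^g$. $\Box$

\section{`2-normality' of $L$ on threefolds}

From now on $k=\mathbb C$. By [Iy2], 2.3, $L$ is projectively normal as soon as
$\rho_2$ is onto. We use the isogeny $\xi(x,y)=(x+y,x-y)$ of $A\times A$. Its
kernel is $A[2]$, embedded diagonally, and
$\xi^*(L\boxtimes L)\simeq L^2\boxtimes L^2$.

\begin{lemma}
If $L^2$ separates $A[2]$, then $\rho_2$ is onto.
\end{lemma}
\pf The preimage of the diagonal under $\xi$ is $A\times A[2]$. So $\rho_2$ is
obtained by taking $A[2]$-invariants in the surjection
$$H^0(L^2)\otimes H^0(L^2)\longrightarrow H^0(L^2)\otimes H^0(L^2|_{A[2]}).\quad\Box$$

The next lemma is proved by the method of [I1] and [J].

\begin{lemma}
Let $A$ be a simple threefold and $h^0(L)>8$. If some nonzero $s\in H^0(L^n)$ has
$\ord s>6n$, then $L^2$ separates $A[2]$.
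\end{lemma}
\pf The divisor $D={\rm div}(s)/2n\equiv L/2$ has multiplicity greater than $3$ at
$0$. So its log canonical threshold $c$ at $0$ is less than $1$. Let $Z$ be the
minimal log canonical centre of $(A,cD)$ at $0$.

Suppose $Z$ is a point. After the usual tie-breaking, $0$ is isolated in the
non-klt locus of an effective divisor $D'\equiv c'L/2$ with $c'<1$. Since
$L^2-[2]^*D'$ is ample, Nadel vanishing shows that $L^2$ separates $A[2]$.

Suppose $Z$ is a curve. It generates $A$, so $(L\cdot Z)\geq 3h^0(L)^{1/3}>6$ by
[D1]. Thus $D$ has multiplicity greater than $3$ and $(D\cdot Z)>3$. Under these
conditions Helmke's induction ([H], 3.2; see also [J], 2.2) gives a divisor
$\equiv c'L/2$, with $c'<1$, which is log canonical at $0$ with minimal centre
$\{0\}$. We are back in the first case.

Suppose $Z$ is a surface. It is ample because $A$ is simple. The divisor $cD-Z$ is effective,
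hence nef, so $B=L^2\otimes[2]^*\cO(-Z)$ is ample. Take
$\alpha\in{\rm Pic}^0(A)$ general. Then $0$ is not a base point of
$\cO(Z)\otimes\alpha\otimes\eta$ for any $\eta$ with $\eta^2\simeq\cO_A$. Since
$[2]_*\cO_A=\bigoplus\eta$, the bundle $[2]^*(\cO(Z)\otimes\alpha)$ separates
$A[2]$. Moreover $B\otimes[2]^*\alpha^{-1}$ has a section vanishing nowhere on
$A[2]$. Hence the product $L^2$ of these two bundles separates $A[2]$. $\Box$

\medskip
\noindent{\bf Proof of 1.2:}
A very general threefold of type $(2,4,4)$ is simple, which gives the optimality.

Let $L$ have type $(d_1,d_2,d_3)$ and $d=h^0(L)\geq 33$. In view of 4.1, we assume that
$M=L^2$ does not separate $A[2]$ and derive a contradiction. For
$a\in\mathbb R^3$ write $|a|=a_1+a_2+a_3$, and put ${\bf 1}=(1,1,1)$.

\medskip
{\it Step 1: a convex body.}
Fix local coordinates $x_1,x_2,x_3$ at $0$. For a nonzero section $s$, let
$\nu(s)\in\mathbb N^3$ be the smallest exponent in its expansion, exponents being
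ordered first by degree and then lexicographically. The closure $\Delta$ of
$$\{\nu(s)/2n:\ n\geq1,\ 0\neq s\in H^0(L^n)\}$$
is the Newton--Okounkov body of $L/2$. It is convex, of volume $d/8$ (see [LM]).
By 4.2 it lies in $\Sigma=\{a\geq 0:|a|\leq 3\}$, which has volume $9/2$. Hence
$d\leq 36$.

Suppose $b\in\mathbb N^3$ and $b\leq\nu(s)$ coordinatewise. By 3.2 there is a global
operator of order $|b|$ which equals $\partial^b/\partial x^b$ at $0$. It sends
$s\in H^0(L^n)$ to a section of $L^{n+2}$ with exponent $\nu(s)-b$. Applying this to
powers of $s$, we find that $\Delta$ is down-closed: if $a\in\Delta$ and
$0\leq a'\leq a$, then $a'\in\Delta$.

Let $\mu$ be the number of even $d_i$, and put $d'=d/2^\mu$. Choose $\lambda$ as
in the table below, and put $c=(11-\lambda)/10$.
$$\begin{array}{c|c|c|c|c|c}
d&d'&\lambda&c&1.1\,(0.64-c^2)&9/2-d/8\\ \hline
33&33&5.7&0.53&0.39501&0.375\\
34&17&4.6&0.64&0.25344&0.25\\
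35&35&5.7&0.53&0.39501&0.125\\
36&\geq 9&3.5&0.75&0.08525&0
\end{array}$$
In each row $\lambda^3+3<6d'$. Fix a small $\delta>0$ such that
\begin{equation}
\lambda^3+3(1+23\delta)^3<6d'.
\end{equation}

\medskip
{\it Step 2: the point $v=(1.1,\,1.1,\,c)$ and its permutations are interior to $\Delta$.}
We treat $v$; the permutations are handled in the same way. If $v$ is not interior, then
$v+\mathbb R^3_{>0}$ misses $\Delta$, because $\Delta$ is down-closed. So there is a
nonzero linear form $\eta$, with non-negative coefficients, such that $\eta\leq\eta(v)$ on
$\Delta$. The cap $\{a\in\Sigma:\eta(a)\geq\eta(v)\}$ then has volume at most
$9/2-d/8$.

For $c\leq z\leq 0.8$, consider the triangle $\{a\geq 0:|a|=2.2+z\}$, with area
measured by projection to a coordinate plane. It contains $Q=(1.1,\,1.1,\,z)$, and
$\eta(Q)\geq\eta(v)$. So the cap contains the part of the triangle on one side of some
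line through $Q$.

Such a line cuts off a corner, say the one at $a_i=a_j=0$. This corner has area
$Q_iQ_j/(2\theta(1-\theta))\geq 2Q_iQ_j$, where $\theta\in(0,1)$ parametrizes the line. By
convexity in $\theta$, the remaining piece is smallest when the line passes through a vertex, and it
is then a corner as well. Hence both pieces have area at least $2.2z$. The
volume of the cap is thus at least
$$\int_c^{0.8}2.2z\,dz=1.1\,(0.64-c^2),$$
which contradicts the table. This proves the claim.

Now put
$$\Omega=\{u\in[0,1-\delta]^3:\ |u|\geq\lambda/11\},\qquad
\Omega'=\tfrac{11}{10}({\bf 1}-\Omega).$$
Every point of $\Omega'$ has positive coordinates and lies below a convex
combination of the permutations of $v$. So the compact set $\Omega'$ lies in the interior
of $\Delta$.

\medskip
{\it Step 3: reduction modulo $p$.}
Choose finitely many $w_i\in H^0(L^{n_i})$ such that the vectors $(\nu(w_i),n_i)$
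generate $\mathbb Z^4$. Let $\Delta'$ be the convex hull of the points $\nu(w_i)/2n_i$.
By taking enough sections we arrange that

(a) $\Omega'$ lies in the interior of $\Delta'$;

(b) every convex body of volume $d/8$ containing $\Delta'$ lies in
$\{|a|\leq 3(1+\delta)\}$.

\noindent For (b), keep a fixed ball inside $\Delta'$. A convex body containing this ball and a
point with $|a|=3(1+\delta)$ also contains a copy of the ball, scaled by
$\delta/(1+\delta)$, inside $\{|a|\geq 3\}$. This is impossible once the volume of
$\Delta'$ is close enough to $d/8$.

A finitely generated semigroup which generates $\mathbb Z^4$ as a group contains all the lattice
points of some translate of its cone [Kh]. So by (a) there is a neighbourhood $\Omega''$
of $\Omega'$ with the following property.

(c) For $n$ large, every $a\in\mathbb Z^3$ with $a/2n\in\Omega''$ equals $\nu(w)$ for
some monomial $w\in H^0(L^n)$ in the $w_i$.

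Spread out $A$, $L$, the $x_i$ and the $w_i$ over a finitely generated ring in
which the leading coefficients of the $w_i$ are units. Pass to a geometric fibre of
large characteristic $p$, keeping the same notation. Property (c) still holds,
uniformly in $p$, and by semicontinuity $M$ still fails to separate $A[2]$. The
Newton--Okounkov body on this fibre contains $\Delta'$ and has volume $d/8$. So (b) gives
\begin{equation}
\ord f\leq 6(1+\delta)m\qquad\mbox{for all }m\geq1\mbox{ and }0\neq f\in H^0(L^m).
\end{equation}

\medskip
{\it Step 4: sections whose traces vanish at $0$.}
Lift each $\gamma\in A[2]$ to an element $U_\gamma$ of the theta group of $M$. As $M$
does not separate $A[2]$, there are constants $c_\gamma$, not all zero, with
$$\sum_\gamma c_\gamma(U_\gamma\sigma)(0)=0\qquad\mbox{for all }\sigma\in H^0(M).$$
Put $n=\lfloor 5p/11\rfloor$, $m=2p-4n$ and $N=M^p\otimes[2]^*L^{-n}\simeq L^m$. The
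$U_\gamma$ act on $M^p$, and on $N$ through the natural linearization of $[2]^*L$.
They commute with $T:H^0(M^p)\to H^0(M)$. Set
$$P=\sum_\gamma c_\gamma^pU_\gamma,\qquad V=P\,H^0(N).$$
Then $T(P\sigma)(0)=0$ for all $\sigma\in H^0(M^p)$, and
$P(h\cdot[2]^*w)=(Ph)\cdot[2]^*w$. Hence
\begin{equation}
T(f\cdot[2]^*w)(0)=0\qquad\mbox{for all }f\in V,\ w\in H^0(L^n).
\end{equation}

We estimate $\dim V$. The $U_\gamma$ acting on $N$ span a twisted group algebra $R$ of $A[2]$,
which is semisimple of dimension $64$. The radical of its commutator pairing is
$A[2]\cap K(L)$ ([M], \S 23), of order $4^\mu$. So all simple $R$-modules have
dimension $2^{3-\mu}$. Write $PR=\epsilon R$ with $\epsilon$ idempotent. Then
$r=\dim\epsilon R\geq 2^{3-\mu}$.

The fibres of $[2]_*N$ are copies of the regular representation of $R$. So
$E=\epsilon\,[2]_*N$ is a direct summand of rank $r$. It has no higher cohomology, and
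$H^0(E)=V$. The pullback $[2]^*E$ is a direct summand of $N^{\oplus 64}$, hence is
$N^{\oplus r}$. Comparing Euler characteristics, and using $m\geq 2p/11$, we get
\begin{equation}
\dim V=\frac{r\,d\,m^3}{64}\geq d'\Bigl(\frac p{11}\Bigr)^3.
\end{equation}

\medskip
{\it Step 5: the contradiction.}
Compute $\nu$ on sections of $N$ and $M^p$ in the coordinates $y_i=[2]^*x_i$. It takes exactly
$\dim V$ values on $V\setminus\{0\}$. By (4), each value $u$ satisfies
$|u|\leq\frac{12}{11}(1+\delta)p+O(1)$. If such a $u$ has $u/p\notin\Omega$, then either
$|u|<\lambda p/11$ or some $u_i>(1-\delta)p$. The number of these $u$ is at most
$$\frac{\lambda^3+3(1+23\delta)^3}{6}\Bigl(\frac p{11}\Bigr)^3+O(p^2).$$
By (3) and (6), for large $p$ there is an $f\in V$ with $\nu(f)/p\in\Omega$.

Put $a=(p-1){\bf 1}-\nu(f)$. Then $a/2n$ is within $O(1/p)$ of $\Omega'$, so (c) gives
$w\in H^0(L^n)$ with $\nu(w)=a$. The section $f\cdot[2]^*w$ has order $3(p-1)$ and
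contains the monomial $(y_1y_2y_3)^{p-1}$. Thus it is not in $\m^{[p]}$, while its
product with $\m$ is. By (1), $T(f\cdot[2]^*w)(0)\neq 0$. This contradicts (5). $\Box$

\section{Failure of `2-normality'}

Let $m\geq 2$ and let $C$ be the smooth projective curve $y^3=x^{3m}-x-1$, of genus $g=3m-2$.
By Zarhin [Z], its Jacobian $J$ has endomorphism ring $\mathbb Z[e^{2\pi i/3}]$, so
$J$ is simple. Let $P_1,\dots,P_{3m}$ be the ramification points of $x$, and let $H$ be
its polar divisor. Then
$$3P_i\sim H,\qquad\sum P_i\sim mH,\qquad K_C\sim 2\sum P_i-2H.$$
So $\kappa=\sum P_i-H$ is a theta characteristic, and
$\Theta=\{\gamma\in J:h^0(\kappa+\gamma)>0\}$ is a symmetric theta divisor.

The degree count in the next proof is the one used to list non-special divisors in Thomae's
formula for cyclic covers (see [Na]).

\begin{pro}
The classes $P_i-P_j$ with $i,j\leq 2m-1$ generate a subgroup $G\subset J$ of order
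$3^{2m-2}$, and $G\subset\Theta$.
\end{pro}
\pf Let $\gamma=\sum b_iP_i$, where $\sum b_i=0$ and $b_i=0$ for $i\geq 2m$. A function
with divisor $\gamma$ is an eigenfunction of the covering group, so it has the form
$y^j\varphi(x)$. All the $b_i$ are then congruent modulo $3$, hence divisible by $3$.
Conversely, $\gamma\sim 0$ if all the $b_i$ are divisible by $3$. This gives the order of $G$.

For $j=0,1,2$, let $D_j$ be the effective divisor supported on the $P_i$ whose coefficient at $P_i$ is the
residue of $b_i+j$ modulo $3$, taken in $\{0,1,2\}$. Then $\kappa+\gamma\sim D_j+k_jH$ for
integers $k_j$ with $3k_j=3m-3-\deg D_j$.

Suppose $h^0(\kappa+\gamma)=0$. Then every $k_j$ is negative, so $\deg D_j\geq 3m$. The
three degrees add up to $9m$, so each equals $3m$. But
$$\deg D_0-\deg D_2=3m-3\,\#\{i:3\mid b_i\}\leq 3m-3(m+1)<0,$$
a contradiction. $\Box$

\medskip
\noindent{\bf Proof of 1.3:}
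Identify $J$ with ${\rm Pic}^0(J)$ by means of $\Theta$. Let $\pi:A\to J$ be the isogeny
for which $\pi_*\cO_A$ is the sum of the line bundles in $G$. Then $A$ is simple,
$M=\pi^*\cO(\Theta)$ is symmetric, and
$$H^0(M)=\bigoplus_{\gamma\in G}H^0(t_\gamma^*\cO(\Theta)).$$
By 5.1, all sections of $M$ vanish at $0$. The bundle $L=M^2$ has
$$h^0(L)=2^g3^{2m-2}=2^{2g-1}(9/8)^{(g-1)/3}.$$

We conclude as in Ohbuchi's criterion [O]. Since
$L\boxtimes L\simeq\xi^*(M\boxtimes M)$, the map $\rho_2$ is $A[2]$-equivariant. On
invariants it is
$$H^0(M)\otimes H^0(M)\longrightarrow H^0(M),\qquad
\sigma\otimes\sigma'\mapsto\sigma'(0)\,\sigma.$$
This map is zero, so $\rho_2$ is not onto. $\Box$

\begin{remark}
Let $b(g)$ be the least integer such that $h^0(L)>b(g)$ implies projective
normality on every simple complex abelian variety of dimension $g$. By [Iy2] and 1.2,
$b(g)=2^{2g-1}$ for $g\leq 3$. By 1.3, $b(4)\geq 144>2^7$ and
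$$\limsup_{g\to\infty}b(g)^{1/g}\geq 2\cdot 9^{1/3}>4.16.$$
So simple abelian varieties need an exponentially larger bound than general ones.

We have not determined $b(g)$ for any $g\geq 4$. Nor do we know whether the factor
$\log g$ in 1.1 can be removed in positive characteristic.
\end{remark}

\end{document}
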